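\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Asymptotics for lattice walks with arbitrary drift\\ in polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the probability that a lattice walk with finitely many steps and arbitrary drift stays for $n$ steps in a rational polyhedral cone. The dimension is arbitrary, and the cone may be non-convex, provided it lies above a Lipschitz graph. Up to a periodic factor, the probability is equivalent to $\rho^n n^{-\alpha}(\log n)^\beta$, where $\alpha$ and $\beta$ are read from the tangent cones at the most likely velocities. For convex cones $\beta=0$. In the quadrant this proves the conjecture of Garbit, Mustapha and Raschel, and we obtain its analogue for every orthant. For non-convex cones the logarithm does occur. We also find the limit law of the endpoint conditioned on survival.
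\end{abstract}

\section{Introduction}

Let $\cS$ be a finite subset of $\ZZ^d$, and let $S_n$ be a random walk whose steps have a law $\mu$ with support $\cS$. Given a closed cone $K\subseteq\RR^d$, put $\tau=\inf\{n\ge0:S_n\notin K\}$. If $\mu$ is uniform, then $|\cS|^n\PP_x(\tau>n)$ is the number of walks of length $n$ that start at $x$ and remain in $K$. Other laws $\mu$ count weighted walks.

The asymptotic behaviour of these numbers is a basic question of lattice path enumeration. For zero drift it was found by Denisov and Wachtel \cite{DW15,DW24}, in cones that are convex, or star-like and of class $C^2$; see \cite{RT20,PPS26} for further local theorems. For a convex cone and any drift, Garbit and Raschel \cite{GR16} showed that the exponential rate is the minimum of the Laplace transform of $\mu$ on the dual cone. Duraj \cite{Dur14} obtained exact asymptotics when this minimum is attained at an interior point. Brownian motion with drift is treated in \cite{GR14}. For the quadrant, Garbit, Mustapha and Raschel conjectured a list of six regimes covering all non-singular step sets; the conjecture is recorded in \cite{CMMR17}. The regimes in which the minimum lies on the boundary of the dual cone have been studied for particular families, such as small steps or step sets with reflection symmetries \cite{FR12,MM16,MW19,CMMR17}. We know of no proof of the whole conjecture, nor of a general formula in dimension $d\ge3$. Among non-convex cones, the three-quarter plane has received most attention \cite{Bou16,Mus19}. Here we treat all drifts and all dimensions, for the following class of cones.

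By a \emph{polyhedral cone} we mean a finite union of closed convex cones, each defined by finitely many linear inequalities with rational coefficients. We assume throughout that $K$ is a polyhedral cone and that
\begin{equation}\tag{H}\label{H}
\begin{minipage}{0.84\textwidth}
there is an open convex cone $\Gamma$ with $K+\Gamma\subseteq K$, and $\Gamma$ contains a point $a$ of the interior of $\conv\cS$.
\end{minipage}
\end{equation}
The first condition says that $K$ lies above a Lipschitz graph, or is $\RR^d$. Convex cones with non-empty interior satisfy it, and so do the closures of their complements. The second condition is automatic if $\cS$ is \emph{non-singular}, that is, not contained in a closed half-space through the origin. Let $\Lambda$ be the lattice generated by $\cS-\cS$, and fix $s_0\in\cS$. Under $\PP_x$, the point $S_n$ lies in $x+ns_0+\Lambda$. This coset is a periodic function of $n$.

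To state the results we need the branches of the problem. Set
\[
L(\theta)=\sum_{s\in\cS}\mu(s)e^{\theta\cdot s},\qquad I(\xi)=\sup_{\theta}\,\bigl(\theta\cdot\xi-\log L(\theta)\bigr),\qquad \rho=\exp\bigl(-\min_K I\bigr).
\]
The minimum is attained at finitely many velocities $m_l$ (Lemma \ref{le:branches}), and we call each index $l$ a \emph{branch}. Let $\theta_l=\nabla I(m_l)$. The tilted law $\mu_l(s)=\mu(s)e^{\theta_l\cdot s}/L(\theta_l)$ has mean $m_l$, and we denote its covariance by $\Sigma_l$. For a polyhedral cone $C$ and $w\in C$, the tangent cone is
\[
C_w=\{z: w+\eps z\in C\text{ for all small }\eps>0\}.
\]
We put $T_l=K_{m_l}$. The form $\theta_l$ is non-negative on $T_l$, and we put $F_l=\{z\in T_l:\theta_l\cdot z=0\}$.

For a cone $C$ with $C+\Gamma\subseteq C$, let $v_C$ be the positive homogeneous solution of $\sum_{i,j}(\Sigma_l)_{ij}\partial_i\partial_jv=0$ in $C$ that vanishes on $\partial C$, and let $p_l(C)$ be its degree. In particular $p_l(\RR^d)=0$, and $p_l=1$ for a half-space.

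Choose a finite set of rational linear forms that vanish at $m_l$ and whose signs decide membership in $T_l$. The sets on which all these signs are constant will be called \emph{cells}. The set $F_l$ is a union of cells, because a linear form that is non-negative on a cell vanishes everywhere or nowhere on it. For a cell $\sigma\subseteq F_l$ and any $w\in\sigma$, define
\begin{equation}\label{eq:kappa}
\kappa(\sigma)=p_l\bigl((T_l)_w\bigr)+\codim\sigma,\qquad \kappa_l=\min_{\sigma\subseteq F_l}\kappa(\sigma),\qquad \alpha_l=\frac{p_l(T_l)+\kappa_l}{2}.
\end{equation}
Let $\beta_l$ be the largest integer for which there are distinct cells $\sigma_0,\dots,\sigma_{\beta_l}$ in $F_l$, each contained in the closure of the next, with $\kappa(\sigma_i)=\kappa_l$ for all $i$. Finally, set
\[
\alpha=\min_l\alpha_l,\qquad \beta=\max\{\beta_l:\alpha_l=\alpha\},\qquad \cM=\{l:(\alpha_l,\beta_l)=(\alpha,\beta)\}.
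\]

A point $x\in K\cap\ZZ^d$ is called \emph{free} if, starting from $x$ and staying in $K$, the walk can reach points arbitrarily far from the complement of $K$. Every point far enough from the complement is free.

\begin{theorem}\label{th:main}
Assume \eqref{H}. For each branch $l$ there are a function $\gamma_l:\ZZ^d/\Lambda\to(0,\infty)$ and a function $u_l\ge0$ on $K\cap\ZZ^d$ such that, for every $x\in K\cap\ZZ^d$,
\begin{equation}\label{eq:main}
\PP_x(\tau>n)=\rho^n\,n^{-\alpha}(\log n)^{\beta}\Bigl(\sum_{l\in\cM}\gamma_l(x+ns_0)\,u_l(x)+o(1)\Bigr).
\end{equation}
Each $u_l$ satisfies $\EE_x[u_l(S_1);\tau>1]=\rho\,u_l(x)$, and $u_l(x)>0$ if and only if $x$ is free.
\end{theorem}

\begin{theorem}\label{th:convex}
Assume \eqref{H}, and let $K$ be convex. Then there is a single branch, whose index we omit. The vector $\theta$ minimizes $L$ on the dual cone of $K$, $\rho=L(\theta)$, and
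\[
\beta=0,\qquad \alpha=\tfrac12\bigl(p(T)+p(T')+\codim F\bigr),\qquad\text{where } T'=T+\spn F .
\]
For $K=\RR_+^d$, let $\cI=\{i:\theta_i>0\}$ and $\cJ=\{i:m_i=0\}$, so that $\cI\subseteq\cJ$. Writing $p_{\cI}=p(\{z:z_i\ge0\text{ for }i\in\cI\})$, and likewise for $\cJ$, we have
\begin{equation}\label{eq:orthant}
\alpha=\tfrac12\bigl(p_{\cI}+p_{\cJ}+|\cI|\bigr).
\end{equation}
\end{theorem}

In the quadrant, let $r$ be the correlation coefficient of the tilted law and $p=\pi/\arccos(-r)$. Formula \eqref{eq:orthant} becomes
\[
\begin{array}{c|cccccc}
(|\cI|,|\cJ|)&(0,0)&(0,1)&(0,2)&(1,1)&(1,2)&(2,2)\\ \hline
\alpha&0&1/2&p/2&3/2&p/2+1&p+1
\end{array}
\]
which is the conjectured list. In Subsection \ref{ss:log} we exhibit a nearest-neighbour walk in a non-convex cone of $\RR^3$ for which $\beta=1$.

\begin{theorem}\label{th:yaglom}
Assume \eqref{H}. Let $x$ be free, and let $n\to\infty$ with $x+ns_0$ in a fixed coset $\fc$ of $\Lambda$. Let $l_n$ be the branch whose velocity is closest to $S_n/n$. Given $\tau>n$, the pair $\bigl(l_n,(S_n-nm_{l_n})/\sqrt n\bigr)$ converges in distribution to the law
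\[
\frac{u_l(x)\,\nu_l^{\fc}(dz)}{\sum_{j\in\cM}\gamma_j(\fc)u_j(x)},\qquad l\in\cM .
\]
Here $\nu_l^\fc$ is a measure of mass $\gamma_l(\fc)$, carried by $F_l$, which does not depend on $x$. If $K$ is convex, its density with respect to Lebesgue measure on $F$ is proportional to $(v_T/v_{T'})(z)\exp(-\frac12z\cdot\Sigma^{-1}z)$, the ratio being extended by continuity.
\end{theorem}

The plan of the proof comes from the work of Collet, Duarte, Mart\'inez, Prat-Waldron and San Mart\'in \cite{CDMPS16} on the heat kernel in multicone domains. They solve the problem in each conical branch, extend the harmonic function of the branch to the whole domain, and find that the branches of slowest decay add up. Their a priori bound comes from an inequality that improves itself when time is halved \cite[Lemma 4.4]{CDMPS16}. We use both ideas, with branches that live in the space of velocities. The additional difficulty is that the endpoint of a surviving walk is pinned near $F_l$, which in general is part of the boundary. We handle this by an induction over the cells of $F_l$, and that induction produces the logarithms.

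Section \ref{se:prelim} collects facts on Brownian motion in a cone and constructs the harmonic function of a centred walk. Section \ref{se:centred} proves a local limit theorem that is valid up to the boundary, and Section \ref{se:sum} carries out the summation over endpoints. Theorems \ref{th:main} and \ref{th:convex} are proved in Section \ref{se:drift}, and Theorem \ref{th:yaglom} in Section \ref{se:yaglom}.

\section{Preliminary results}\label{se:prelim}

Until the end of Section \ref{se:sum}, $Z_n$ is a centred random walk with finitely many possible steps. These steps lie in a coset $s+\Lambda$, and their differences generate $\Lambda$. We use the Euclidean structure in which the covariance of $Z$ is the identity, and we write $|\Lambda|$ for the covolume of $\Lambda$. The walk may start at any point of $\RR^d$. Objects related to the walk with opposite steps carry a hat.

The letter $C$ denotes a polyhedral cone with $C+\Gamma\subseteq C$. This property passes to tangent cones. We abbreviate $v=v_C$, denote its degree by $p$, and let $\delta(x)$ be the distance from $x$ to the complement of $C$. In Sections \ref{se:prelim} and \ref{se:centred}, $\tau$ is the exit time of $Z$ from $C$. The signs $\lesssim$ and $\asymp$ stand for inequalities up to constant factors.

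\subsection{Brownian motion in a cone}

Let $k^C_t(x,z)$ be the transition density of Brownian motion killed on leaving $C$. We shall use the following known facts.

\begin{lemma}\label{le:known}
\begin{enumerate}
\item[(i)] For $x\in C$, the probability that Brownian motion from $x$ stays in $C$ up to time $t$, multiplied by $t^{p/2}$, converges to a fixed positive multiple of $v(x)$.
\item[(ii)] The function $\Psi_t(x,z)=k^C_t(x,z)/(v(x)v(z))$ extends continuously to $(0,\infty)\times C\times C$. For some $\varkappa>0$, we have $\Psi_t(0,z)=\varkappa\, t^{-p-d/2}e^{-|z|^2/2t}$.
\item[(iii)] Let $w\in C$, and let $O$ be an open ball centred at $w$ in which $C$ and $C_w$ coincide. Then $v_C/v_{C_w}$ extends to a positive continuous function on $C\cap O$.
\end{enumerate}
\end{lemma}

Part (i) and the value of $\Psi$ at the vertex follow from the expansion in \cite{BaS97}. The continuity in (ii) is proved for all unbounded inner uniform domains in \cite[Chapter 5]{GSC11}. Part (iii) is the boundary Harnack principle \cite{JK82}.

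By (i), the degree $p$ is non-increasing in $C$, and $v$ is invariant under the translations that preserve $C$. Also $v(x+z)\ge v(x)$ for $x\in C$ and $z\in\Gamma$.

Suppose that $C\neq\RR^d$. For $y\in C$ and $t>0$ we have $\delta(y+ta)\gtrsim t$. Two points of $C$ can be joined by first moving both in the direction $a$. Harnack's inequality along such a path gives, for fixed $\eps$ and $A$,
\begin{equation}\label{eq:chain}
v(z)\asymp v(y+ta)\qquad\text{if }\delta(z)\ge\eps t\text{ and }|z-y|\le At .
\end{equation}
In particular, $v(y+2ta)\le Dv(y+ta)$ for a constant $D$. Doubling $t$ until it exceeds $|y|$, we find $b\ge0$ such that
\begin{equation}\label{eq:lower}
v(y+ta)\gtrsim t^p(1+|y|/t)^{-b},\qquad y\in C,\ t>0 .
\end{equation}
The interior estimates for harmonic functions give $|\nabla^kv|\lesssim v\delta^{-k}$ for each $k$.

\begin{lemma}\label{le:barrier}
Let $C\ne\RR^d$. There is a smooth function $\psi$ in the interior of $C$, invariant under the translations that preserve $C$, such that
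\[
\psi\asymp v\delta^{-1/2},\qquad |\nabla^3\psi|\lesssim v\delta^{-7/2},\qquad -\Delta\psi\gtrsim v\delta^{-5/2}.
\]
\end{lemma}

\begin{proof}
We first show that $\partial_{a'}v\asymp v/\delta$ for each $a'\in\Gamma$. This is a lemma of Caffarelli (see \cite[Chapter 11]{CS05}), whose proof is short here. The upper bound is already known. Let $B(a',\eta)\subseteq\Gamma$, and write an interior point as $x=z+ta'$ with $z\in\partial C$. Then $t\asymp\delta(x)$. If $x'\in C\cap B(z,\eta t)$, then $x-x'\in\Gamma$, so $v(x')\le v(x)$. The cone $z-\Gamma$ does not meet $C$. Hence the boundary H\"older estimate gives $\eps\in(0,1)$, independent of $x$, with $v(z+\eps ta')\le v(x)/2$. It follows that $\partial_{a'}v\ge v(x)/2t$ somewhere on the segment from $z+\eps ta'$ to $x$. On this segment $\delta\gtrsim t$. Harnack's inequality for the non-negative harmonic function $\partial_{a'}v$ now gives the lower bound at $x$.

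Take a basis $a_1,\dots,a_d$ of $\RR^d$ in $\Gamma$, and set
\[
g_i=\partial_{a_i}\log v\asymp\delta^{-1},\qquad \psi=v\sum_{i=1}^d g_i^{1/2}.
\]
The first two estimates follow from the bounds on $\nabla^kv$. Since $v$ and $vg_i$ are harmonic,
\[
\Delta\psi=-\frac v4\sum_{i=1}^d g_i^{-3/2}|\nabla g_i|^2 .
\]
The sum $\sum_i|\nabla g_i|^2$ is comparable to the squared norm of the Hessian of $\log v$. The trace of this Hessian is $-|\nabla\log v|^2$. Therefore $\sum_i|\nabla g_i|^2\gtrsim\delta^{-4}$, which proves the last estimate.
\end{proof}

\subsection{The harmonic function of a centred walk}

Supermartingales are used to construct such functions in \cite{DW24}. Lemma \ref{le:barrier} lets us do this without convexity or smoothness. Fix $y_0\in\Gamma\cap\Lambda$ far from the complement of $\Gamma$, and put
\[
U(y)=v(y+y_0),\qquad y\in C .
\]
Only finitely many cones and walks will occur, so one $y_0$ serves for all of them.

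\begin{lemma}\label{le:V}
There is a function $V=V_C\ge0$, vanishing outside $C$, such that $V(y)=\EE_y[V(Z_n);\tau>n]$ for all $y\in C$ and all $n$. It is invariant under the translations that preserve $C$, and $V(y)/v(y)\to1$ as $\delta(y)\to\infty$. Moreover, for each $A>0$,
\begin{equation}\label{eq:VU}
V(y)\lesssim U(y)\asymp V(y+y_0)\quad(y\in C),\qquad \sup_{y\in C,\ |y|\le AR}|V(y)-v(y)|=o(R^p)\quad(R\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
If $C=\RR^d$, take $V=v=1$. Otherwise let $Qf(y)=\EE_y[f(Z_1);\tau>1]$. By Taylor's formula and Lemma \ref{le:barrier}, there is $\delta_0$, larger than the length of every step, such that
\[
\bigl|\EE_yv(Z_1)-v(y)\bigr|\le\psi(y)-\EE_y\psi(Z_1)\qquad\text{if }\delta(y)\ge\delta_0 .
\]
Indeed, the left side is $O(v\delta^{-3})$ and the right side is $\gtrsim v\delta^{-5/2}$. We may assume that $\delta(y+y_0)\ge\delta_0$ on $C$. Then $h^+(y)=(v+\psi)(y+y_0)$ satisfies $Qh^+\le h^+$.

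Choose $A_0\ge1$ so that $v\le A_0\psi$ wherever $0<\delta\le\delta_0$. Let $h^-=\max(v-A_0\psi,0)$ in the interior of $C$, and $h^-=0$ elsewhere. If $h^-(y)>0$, then $\delta(y)>\delta_0$, so
\[
Qh^-(y)\ge\EE_y(v-A_0\psi)(Z_1)\ge h^-(y).
\]
Thus $Qh^-\ge h^-$ everywhere. Since $h^-\le v\le h^+$ on $C$, the functions $Q^nh^-$ increase to a limit $V$ with $QV=V$ and $h^-\le V\le h^+$.

Both $h^-/v$ and $h^+/v$ tend to $1$ as $\delta\to\infty$, and $h^+\lesssim U$. After moving $y_0$ further into $\Gamma$, we also have $V(y+y_0)\asymp U(y)$. The last assertion follows from $V/v\to1$ where $\delta$ is large. Where $\delta$ is bounded and $|y|\le AR$, both $V$ and $v$ are $\lesssim R^pv((y+y_0)/R)=o(R^p)$, because $v$ vanishes continuously on $\partial C$.
\end{proof}

\section{Asymptotics for centred walks}\label{se:centred}

Put $M_n=\max_{k\le n}|Z_k-Z_0|$. Survival estimates of the following kind go back to Varopoulos \cite{Var03}. We derive the one we need by the halving argument of \cite{CDMPS16}.

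\begin{lemma}\label{le:survival}
For each $q\ge0$, uniformly in $y\in C$ and $n\ge1$,
\begin{equation}\label{eq:survival}
\EE_y\bigl[(1+M_n/\sqrt n)^q;\tau>n\bigr]\lesssim U(y)\,n^{-p/2}(1+|y|/\sqrt n)^{b}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $C\ne\RR^d$, and that $q\ge2$ is so large that $D^{1/q}<\sqrt2$. Write
\[
P_n=\PP_y(\tau>n),\qquad G_n=v(y+\sqrt n\,a),\qquad H_n=\max_{1\le k\le n}G_kP_k,\qquad E_n=\EE_y[M_n^q;\tau>n]^{1/q}.
\]
Let $n_j=\lfloor n/2^j\rfloor$. For $n\ge2$, the Markov property at time $n_1$ and the inequalities of Minkowski and Burkholder give $E_n\le E_{n_1}+c\sqrt{n}\,P_{n_1}^{1/q}$. Also $E_1\lesssim P_1^{1/q}$. As long as $n_j\ge1$ we have $G_n\le D^{j+1}G_{n_j}$, and hence $P_{n_j}\le D^{j+1}H_n/G_n$. Iterating, we obtain
\begin{equation}\label{eq:moment}
E_n\lesssim\sqrt n\,\Bigl(\frac{H_n}{G_n}\Bigr)^{1/q}\sum_{j\ge0}2^{-j/2}D^{j/q}\lesssim\sqrt n\,\Bigl(\frac{H_n}{G_n}\Bigr)^{1/q}.
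\end{equation}

Now split the event $\{\tau>n\}$ into three parts.

By \eqref{eq:moment}, the part where $M_n>A\sqrt n$ has probability $\lesssim A^{-q}H_n/G_n$.

The boundary of $C$ lies in finitely many hyperplanes. By the Markov property at time $n_1$ and the Berry--Esseen theorem, the part where $\delta(Z_n)<\eps\sqrt n$ has probability $\lesssim(\eps+n^{-1/2})P_{n_1}\lesssim(\eps+n^{-1/2})H_n/G_n$.

On the remaining part, \eqref{eq:chain} and Lemma \ref{le:V} give $V(Z_n)\ge c_{\eps,A}G_n$ once $n$ is large. By harmonicity, this part has probability at most $V(y)/(c_{\eps,A}G_n)$.

Choosing first $A$ large and $\eps$ small, we find $A_1$ and $n_*$, independent of $y$, such that
\[
G_nP_n\le A_1U(y)+\tfrac12H_n,\qquad n\ge n_* .
\]
For $n<n_*$ we have $G_nP_n\le G_n\lesssim U(y)$, by \eqref{eq:chain}. Taking maxima gives $H_n\le A_2U(y)+\frac12H_n$, so $H_n\lesssim U(y)$. Now \eqref{eq:survival} follows from \eqref{eq:moment} and \eqref{eq:lower}.
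\end{proof}

The next lemma says that a function which is macroscopically a multiple of $v$ is seen from the starting point as the same multiple of $V$. We shall use it in each of the two results that follow it.

\begin{lemma}\label{le:local}
Let $R\to\infty$ along a sequence, and let $y=y_R\in C$ satisfy $y/R\to w$. Fix $r>0$. For $0<\eps\le\frac12$, put $N=\lfloor\eps R^2\rfloor$, and let $f=f_{R,\eps}$ be a function on the possible values of $Z_N$ in $C$. Assume that $|f(z)|\le A(1+|z|/R)^A$, with $A$ independent of $R$ and $\eps$. Assume also that, for each $\eps$,
\[
f(z)-v(z/R)\,g(\eps,z/R)\to0\qquad\text{uniformly for }|z/R-w|\le2r,
\]
where $g$ is continuous on $[0,\frac12]\times(C\cap\overline B(w,2r))$. Then
\[
\lim_{\eps\to0}\ \limsup_{R\to\infty}\ \frac{\bigl|R^p\,\EE_y[f(Z_N);\tau>N]-g(0,w)V(y)\bigr|}{U(y)}=0 .
\]
The same holds if the expectation is restricted to $\{M_N\le rR\}$.
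\end{lemma}

\begin{proof}
Fix $\eta<\min(r,1)$ and $q>\max(A,p+b)$. On $\{M_N>\eta R\}$, both $R^p|f(Z_N)|$ and $V(Z_N)$ are $\lesssim R^p(M_N/\eta R)^q$. By \eqref{eq:survival}, this event contributes
\[
O\bigl(\eta^{-q}\eps^{(q-p-b)/2}U(y)\bigr)
\]
to each of $R^p\,\EE_y[|f(Z_N)|;\tau>N]$ and $V(y)=\EE_y[V(Z_N);\tau>N]$.

On $\{M_N\le\eta R,\ \tau>N\}$, the hypothesis and \eqref{eq:VU} give
\[
R^pf(Z_N)=g(\eps,Z_N/R)\,V(Z_N)+o(R^p).
\]
For fixed $\eps$ we have $\PP_y(\tau>N)\lesssim U(y)R^{-p}$, so the last term contributes $o(U(y))$. Replacing $g(\eps,Z_N/R)$ by $g(0,w)$ costs at most $V(y)$ times the oscillation of $g$ on $[0,\eps]\times(C\cap\overline B(w,2\eta))$. Let $R\to\infty$, then $\eps\to0$, and finally $\eta\to0$.
\end{proof}

\begin{lemma}\label{le:factor}
Let $w$ and $O$ be as in Lemma \ref{le:known}(iii). Let $g=v_C/v_{C_w}$, and let $p_w$ be the degree of $v_{C_w}$. As $R\to\infty$, uniformly for $y/R$ in a compact subset of $C\cap O$,
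\[
V_C(y)=R^{p-p_w}\bigl(g(y/R)\,V_{C_w}(y)+o(U_{C_w}(y))\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to consider sequences with $y/R\to w'\in O$. Choose $r$ with $\overline B(w',2r)\subseteq O$. Apply Lemma \ref{le:local} to $f=R^{-p}V_C$, with the restriction $M_N\le rR$, in two ways: in the cone $C$ with the function $1$, and in the cone $C_w$ with the function $g$. On $\{M_N\le rR\}$, survival in $C$ and survival in $C_w$ are the same event. So the two expectations agree, and we can compare the two conclusions. The error terms are comparable, since $U_C(y)\asymp R^{p-p_w}U_{C_w}(y)$ by Lemma \ref{le:known}(iii).
\end{proof}

For convex cones, a local limit theorem up to the boundary is due to Raschel and Tarrago \cite{RT20}. We need the following version.

\begin{theorem}\label{th:llt}
For each $q\ge0$, uniformly in $n\ge3$ and $x,y\in C$ with $|x|\le\sqrt n$,
\begin{equation}\label{eq:dom}
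\PP_x(Z_n=y,\tau>n)\lesssim U(x)U(y)\,n^{-p-d/2}(1+|y|/\sqrt n)^{-q}.
\end{equation}
For fixed $x\in C$ and $A>0$, uniformly in $y\in C\cap(x+ns+\Lambda)$ with $|y|\le A\sqrt n$,
\begin{equation}\label{eq:llt}
n^{p+d/2}\,\PP_x(Z_n=y,\tau>n)=\varkappa|\Lambda|\,V(x)\hat V(y)\,e^{-|y|^2/2n}+o(U(y)).
\end{equation}
\end{theorem}

\begin{proof}
We use two classical facts about the free walk. The local limit theorem \cite{Spi76} states that
\[
k^{d/2}\PP_0(Z_k=z)-|\Lambda|(2\pi)^{-d/2}e^{-|z|^2/2k}\to0
\]
uniformly in $z\in ks+\Lambda$. Cutting the time interval in half and using Hoeffding's inequality on one of the halves, we also get, for every $q$,
\begin{equation}\label{eq:free}
\PP_0(Z_k=z)\lesssim k^{-d/2}(1+|z|/\sqrt k)^{-q}.
\end{equation}

To prove \eqref{eq:dom}, cut $[0,n]$ into three nearly equal parts, with displacements $\Delta_1,\Delta_2,\Delta_3$. Then $1+|y-x|/\sqrt n\le\prod_i(1+|\Delta_i|/\sqrt n)$. Apply \eqref{eq:survival} to the first part, \eqref{eq:free} to the second, and \eqref{eq:survival} to the time reversal of the third, all with exponent $q+b$. This gives \eqref{eq:dom}.

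The proof of \eqref{eq:llt} has three steps.

First, let $y/\sqrt n\to\zeta$, an interior point of $C$, and let $k/n\to t>0$. We claim that
\begin{equation}\label{eq:bulk}
n^{d/2}\,\PP_z(Z_k=y,\tau>k)-|\Lambda|\,k^C_t(z/\sqrt n,\zeta)\to0,
\end{equation}
uniformly in $z\in C\cap(y-ks+\Lambda)$ with $|z|=O(\sqrt n)$. We may assume that $z/\sqrt n$ converges. By the strong Markov property,
\[
\PP_z(Z_k=y,\tau>k)=\PP_z(Z_k=y)-\EE_z\bigl[\PP_{Z_\tau}(Z_{j}=y)|_{j=k-\tau};\ \tau\le k\bigr].
\]
Here $|Z_\tau-y|\gtrsim\sqrt n$. So the inner probability, multiplied by $n^{d/2}/|\Lambda|$, is uniformly close to the corresponding Gaussian density. This follows from the local limit theorem when $j/n$ is bounded below, and from \eqref{eq:free} with $q>d$ when $j/n$ is small. The exterior cone condition holds at every point of $\partial C$. Hence, by Donsker's theorem, the rescaled time and place of exit converge in law to those of Brownian motion. The limit is the same first-exit formula for $k_t^C$, and \eqref{eq:bulk} follows.

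Second, keep $y/\sqrt n\to\zeta$ and apply Lemma \ref{le:local} with $R=\sqrt n$, the starting point $x$, $w=0$, and
\[
f(z)=n^{d/2}\,\PP_z(Z_{n-N}=y,\tau>n-N),\qquad g(\eps,z)=|\Lambda|\,\Psi_{1-\eps}(z,\zeta)\,v(\zeta).
\]
The hypotheses hold by \eqref{eq:free}, \eqref{eq:bulk} and Lemma \ref{le:known}(ii). The expectation in the lemma does not depend on $\eps$. We conclude that
\begin{equation}\label{eq:bulk2}
n^{(p+d)/2}\,\PP_x(Z_n=y,\tau>n)-|\Lambda|\,V(x)\,\Psi_1(0,y/\sqrt n)\,v(y/\sqrt n)\to0 .
\end{equation}
If instead $y/\sqrt n$ tends to a point of $\partial C$, then both terms tend to zero, the first one by \eqref{eq:dom}. So \eqref{eq:bulk2} holds uniformly for $|y|=O(\sqrt n)$.

Third, let $y/\sqrt n\to w\in C$. Apply Lemma \ref{le:local} to the reversed walk started at $y$, with $R=\sqrt n$ and
\[
f(z)=n^{(p+d)/2}\,\PP_x(Z_{n-N}=z,\tau>n-N),\qquad g(\eps,z)=|\Lambda|\,V(x)\,\Psi_{1-\eps}(0,z).
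\]
The hypotheses hold by \eqref{eq:dom} and \eqref{eq:bulk2}. By time reversal, $n^{p/2}\,\hat\EE_y[f(\hat Z_N);\hat\tau>N]$ is the left side of \eqref{eq:llt}. This proves \eqref{eq:llt}.
\end{proof}

\section{Asymptotics for the sum over endpoints}\label{se:sum}

Let $\cA$ be a finite set of non-zero rational linear forms, and suppose that $C$ is a union of cells of $\cA$. Let $W$ be the common kernel of these forms. It is the smallest cell, and $C+W=C$. Let $\theta$ be a linear form that is non-negative on $C$, and let $F=\{z\in C:\theta\cdot z=0\}$. Note that $W\subseteq F$. Define $\kappa(\sigma)$ for the cells of $F$ as in \eqref{eq:kappa}, with $C$ in place of $T_l$. Let $\kappa$ be the minimum, and let $\beta+1$ be the largest number of cells in a chain that attains it.

For a coset $\fc\in\ZZ^d/\Lambda$, let $\Pi_C$ be the measure that gives mass $e^{-\theta\cdot y}\hat V_C(y)$ to each $y\in\fc\cap C$.

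\begin{lemma}\label{le:sum}
There is a non-zero Radon measure $\omega=\omega^\fc$, carried by $F$ and invariant under $W$, such that for every continuous $\phi$ with compact support,
\begin{equation}\label{eq:sum}
\frac{1}{R^{p+d-\kappa}(\log R)^{\beta}}\int\phi\Bigl(\frac{y-u}{R}\Bigr)\,\Pi_C(dy)\longrightarrow\int\phi\,d\omega\qquad(R\to\infty),
\end{equation}
uniformly in $u\in W$. Moreover, for $R\ge2$ and $u\in W$,
\begin{equation}\label{eq:sumU}
\sum_{y\in\fc\cap C,\ |y-u|\le R}e^{-\theta\cdot y}U(y)\lesssim R^{p+d-\kappa}(\log R)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
We begin with some reductions. The measure $\Pi_C$ is invariant under $\Lambda\cap W$, which is a lattice in the rational subspace $W$. So it is enough to take $u=0$, and any limit is invariant under $W$. Any limit is also homogeneous under dilations. Finally, \eqref{eq:sumU} follows from \eqref{eq:sum}, because $U(y)\asymp\hat V(y+y_0)$ and $y_0\in\Lambda$.

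We prove \eqref{eq:sum} by induction on the number of forms in $\cA$. If $\cA$ is empty, then $C=\RR^d$, $\theta=0$ and $p=\kappa=\beta=0$. In this case \eqref{eq:sum} is the convergence of Riemann sums.

Let $\cA$ be non-empty. We first study test functions supported in a small neighbourhood of a point $w\notin W$. If $w\notin F$, the integral in \eqref{eq:sum} is zero or exponentially small in $R$.

Suppose that $w\in F\setminus W$. The cone $C_w$ is a union of cells of the smaller family of forms that vanish at $w$, and $\theta\ge0$ on $C_w$. The cells of this family correspond to the cells of $\cA$ whose closure contains $w$. The correspondence preserves dimensions, tangent cones, incidence, and the vanishing of $\theta$. Hence the invariants $\kappa_w$ and $\beta_w$ of $C_w$ are obtained by considering only the cells of $F$ whose closure contains $w$. Let $\omega_w$ be the measure that the induction hypothesis gives for $C_w$. By Lemma \ref{le:factor} for the reversed walk, and by \eqref{eq:sum} and \eqref{eq:sumU} for $C_w$,
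\begin{equation}\label{eq:near}
\frac{1}{R^{p+d-\kappa_w}(\log R)^{\beta_w}}\int\phi(y/R)\,\Pi_C(dy)\longrightarrow\int\phi\,\frac{v_C}{v_{C_w}}\,d\omega_w .
\end{equation}
The measure $\omega_w$ is non-zero, homogeneous, and invariant under translation by $w$. So it charges every neighbourhood of $w$, and the limit in \eqref{eq:near} is a non-zero measure.

Assume for the moment that $F\ne W$. Let $\kappa'$ and $\beta'$ be defined like $\kappa$ and $\beta$, but from the cells of $F$ other than $W$. Then $\kappa'=\min\kappa_w$ and $\beta'=\max\{\beta_w:\kappa_w=\kappa'\}$, where $w$ ranges over $F\setminus W$. By a partition of unity, the dilates of $\Pi_C$, divided by $R^{p+d-\kappa'}(\log R)^{\beta'}$, converge vaguely on $\RR^d\setminus W$ to a non-zero homogeneous measure carried by $F$.

It remains to account for the mass near $W$. Let $\bar\Pi$ be the measure on $\RR^d/W$ obtained by projecting one atom from each $(\Lambda\cap W)$-orbit of $\Pi_C$. Summation over an orbit is a Riemann sum in the direction of $W$. Therefore convergence of the dilates of $\Pi_C$, on $\RR^d$ or on $\RR^d\setminus W$, is equivalent to convergence of the dilates of $\bar\Pi$ on the image of that set. The power of $R$ is lowered by $\dim W$, and the limits differ by a Lebesgue factor on $W$. Set
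\[
\lambda=p+d-\dim W-\kappa'=\kappa(W)-\kappa' .
\]
A non-zero homogeneous measure on $(\RR^d/W)\setminus\{0\}$ charges every annulus and no sphere centred at $0$. Thus, for some $c>0$,
\[
\bar\Pi\bigl(\{R<|y|\le2R\}\bigr)\sim c\,R^{\lambda}(\log R)^{\beta'} .
\]
We sum over dyadic annuli and distinguish three cases.

(a) If $\lambda>0$, then $(\kappa,\beta)=(\kappa',\beta')$. For fixed $\eta\in(0,1)$ and large $R$, the ball of radius $\eta R$ has mass $\lesssim(\eta R)^\lambda(\log R)^{\beta'}$. So the convergence extends to all of $\RR^d/W$, and $\omega(W)=0$.

(b) If $\lambda=0$, then $\kappa=\kappa(W)$. Since $W$ lies in the closure of every cell, $\beta=\beta'+1$. The ball of radius $R$ has mass asymptotic to $c'(\log R)^{\beta'+1}$, with $c'>0$. Hence the dilates of $\bar\Pi$, divided by $(\log R)^{\beta}$, converge to $c'$ times the Dirac mass at $0$.

(c) If $\lambda<0$, then $\kappa=\kappa(W)$ and $\beta=0$, and $\bar\Pi$ is finite. The same is true if $F=W$, since the masses of the annuli then decay faster than any power. The measure $\bar\Pi$ is non-zero, because $\fc$ contains points far inside $C$. Its dilates converge to a positive multiple of the Dirac mass at $0$.

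In cases (b) and (c) we have $p+d-\kappa=\dim W$, and $\omega$ is a Lebesgue measure on $W$. This proves \eqref{eq:sum} in all cases.
\end{proof}

\section{Asymptotics for walks with drift}\label{se:drift}

We return to the walk $S_n$ and its exit time $\tau$ from $K$.

\begin{lemma}\label{le:branches}
The function $I$ has finitely many minimizers $m_l$ on $K$, and they are interior to $\conv\cS$. For each of them, $\theta_l\ge0$ on $T_l$, $\theta_l\cdot m_l=0$, and $L(\theta_l)=\rho$.
\end{lemma}

\begin{proof}
The function $I$ is finite exactly on $\conv\cS$. It is lower semicontinuous, and it is smooth and strictly convex in the interior of this set. At a boundary point $\xi$, its derivative in the direction $a-\xi$ is $-\infty$ \cite[Section 26]{Roc70}. If $\xi\in K$, the segment from $\xi$ to $a$ lies in $K$ by \eqref{H}. So minimizers exist and are interior. Each of the finitely many convex cones that make up $K$ contains at most one of them.

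Minimality gives $\theta_l\cdot z\ge0$ for $z\in T_l$. Since $\pm m_l\in T_l$, we have $\theta_l\cdot m_l=0$. Hence $I(m_l)=-\log L(\theta_l)$.
\end{proof}

For the next three lemmas we fix a branch and drop its index from $m,\theta,T,F$. We write $\PP^l$ for the law of the walk with steps $\mu_l$, and $\tau_T$ for the exit time from $T$. Under $\PP^l$, the walk $Z_n=S_n-nm$ is centred, and we apply the previous sections to it with $C=T$. Since $m\in W$, the walks $Z$ and $S$ leave $T$ at the same time, and $V$, $\hat V$, $U$ are invariant under $\RR m$. Put
\[
\ell_n=n^{-\alpha_l}(\log n)^{\beta_l},\qquad \nu_l^\fc(dz)=2^{-\beta_l}\varkappa|\Lambda|\,e^{-|z|^2/2}\,\omega^\fc(dz),\qquad \gamma_l(\fc)=\nu_l^\fc(\RR^d).
\]
The measure $\omega^\fc$ is non-zero and homogeneous, so $0<\gamma_l(\fc)<\infty$.

\begin{lemma}\label{le:tangent}
For $x\in T\cap\ZZ^d$ and bounded continuous $\phi$,
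\begin{equation}\label{eq:tangent}
\EE^l_x\bigl[e^{-\theta\cdot S_n}\phi(Z_n/\sqrt n);\tau_T>n\bigr]=\ell_n\bigl(V(x)\,\nu_l^{x+ns_0}(\phi)+o(1)\bigr).
\end{equation}
Moreover, uniformly in $n\ge3$ and $x\in T\cap\ZZ^d$ with $|x|\le\sqrt n$,
\begin{equation}\label{eq:tangentU}
\EE^l_x\bigl[e^{-\theta\cdot S_n};\tau_T>n\bigr]\lesssim(1+|x|)^p\,\ell_n .
\end{equation}
\end{lemma}

\begin{proof}
Sum over the value $y$ of $S_n$, and use \eqref{eq:dom} at $y-nm$ with $q>p+d$. Apply \eqref{eq:sumU} to the balls of centre $nm$ and radius $2^k\sqrt n$. Since
\[
n^{-p-d/2}\,(\sqrt n)^{p+d-\kappa_l}(\log\sqrt n)^{\beta_l}=2^{-\beta_l}\ell_n,
\]
this gives \eqref{eq:tangentU}. It also shows that the points with $|y-nm|>A\sqrt n$ contribute at most $\eps_A\ell_n$, where $\eps_A\to0$ as $A\to\infty$. We may therefore assume that $\phi$ has compact support. Insert \eqref{eq:llt}. The error term contributes $o(\ell_n)$ by \eqref{eq:sumU}, and the main term is evaluated by \eqref{eq:sum}, with $R=\sqrt n$ and $u=nm$.
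\end{proof}

We now extend the harmonic function of the branch from $T$ to $K$. This plays the role of the balayage in \cite{CDMPS16}. Neither of the two cones need contain the other. Choose $\eta>0$ so that $K$ and $T$ coincide in $B(m,\eta)$, and so that these balls are disjoint for different branches.

\begin{lemma}\label{le:extension}
For $x\in K\cap\ZZ^d$, the limit
\[
h(x)=\lim_{k\to\infty}\EE^l_x[V(S_k);\tau>k]
\]
exists and is finite. For bounded continuous $\phi$,
\begin{equation}\label{eq:extension}
\EE^l_x\bigl[e^{-\theta\cdot S_n}\phi(Z_n/\sqrt n);\ \tau>n,\ |Z_n|<\eta n\bigr]=\ell_n\bigl(h(x)\,\nu_l^{x+ns_0}(\phi)+o(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $n\to\infty$ with $x+ns_0$ in a fixed coset $\fc$. Call a time $i\ge1$ \emph{bad} if $|Z_i|\ge\eta i$. By Hoeffding's inequality this has probability $O(e^{-ci})$, for some $c>0$. At any other time, $S_i\in K$ if and only if $S_i\in T$.

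Let $J_n$ be the left side of \eqref{eq:extension}. For fixed $k\ge1$, let $J_{n,k}$ be the expectation of the same variable on the event
\[
\{\tau>k,\ S_i\in T\text{ for }k\le i\le n\}.
\]
The two events agree unless some time in $[k,n]$ is bad. Let $i$ be the last bad time. On either event, $S_j\in T$ for $i<j\le n$, and $S_n\in T$. In particular $e^{-\theta\cdot S_n}\le1$. For $i\le n^{1/4}$, apply \eqref{eq:tangentU} from time $i+1$ on. For larger $i$, use only the probability that $i$ is bad. We obtain
\[
|J_n-J_{n,k}|\lesssim\ell_n\sum_{i\ge k}i^pe^{-ci}+\sum_{i>n^{1/4}}e^{-ci}.
\]

On the other hand, $S_k$ takes finitely many values, and $S_k+(n-k)s_0\in\fc$. The Markov property and \eqref{eq:tangent} give
\[
J_{n,k}/\ell_n\longrightarrow\nu_l^\fc(\phi)\,\EE^l_x[V(S_k);\tau>k].
\]
The shift by $km$ and the change from $\sqrt{n-k}$ to $\sqrt n$ do not affect this weak limit. Taking $\phi=1$, we see that $\EE^l_x[V(S_k);\tau>k]$ is a Cauchy sequence in $k$. Letting $k\to\infty$ then proves \eqref{eq:extension}.
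\end{proof}

By its definition, $h$ satisfies $h(x)=\EE^l_x[h(S_1);\tau>1]$.

\begin{lemma}\label{le:positive}
We have $h(x)>0$ if and only if $x$ is free.
\end{lemma}

\begin{proof}
There is a constant $A_0$ with the following property: for each $\xi\in\conv\cS$, some sequence of steps has its $k$-th partial sum within $A_0$ of $k\xi$, for all $k$. To see this, write $\xi$ as a convex combination of the steps, and always use a step that lags furthest behind its share. We call this \emph{following} $\xi$. Call a point \emph{deep} if its distance to the complement of $K$ exceeds $A_0$. From a deep point we can follow $a$ without leaving $K$, so deep points are free.

Suppose that $x$ is not free. Then no path from $x$ inside $K$ visits a deep point. Following $a$ for long enough gives a fixed word in the steps that moves every point of $K$ to a deep point. A surviving path cannot contain this word. So $\PP_x^l(\tau>k)$ decays exponentially, and $h(x)=0$ because $V$ grows polynomially.

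Suppose that $x$ is free. Go to a deep point, and then follow $a$ until we reach a point $x'$ for which $B(x',A_0+1)$ lies so far inside $\Gamma\subseteq T$ that $V$ is bounded below on it by some $c_0>0$. Then follow $m$ for $t$ steps. This path stays in $K+\Gamma\subseteq K$, and ends at a point $x_t=tm+z_t$ with $|z_t-x'|\le A_0$. By harmonicity, it suffices to show that $h(x_t)>0$ for large $t$.

Start the walk at $x_t$, and let $B_i$ be the event $|S_i-(t+i)m|\ge\eta(t+i)$. For large $t$ it has probability $O(e^{-c(t+i)})$. If $\tau_T>k$ and none of $B_0,\dots,B_k$ occurs, then $\tau>k$. Since $V$ is harmonic in $T$ and invariant under $\RR m$,
\[
\EE^l_{x_t}[V(S_k);\tau>k]\ge V(z_t)-\sum_{i\le k}\EE^l_{x_t}[V(S_i);\tau_T>i,\ B_i]\ge c_0-O\Bigl(\sum_{i\ge0}(1+i)^pe^{-c(t+i)}\Bigr).
\]
For large $t$ the right side is at least $c_0/2$, for every $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

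For each branch put $u_l(x)=e^{\theta_l\cdot x}h_l(x)$, where $h_l$ is given by Lemma \ref{le:extension}. Since $L(\theta_l)=\rho$, the equation for $h_l$ becomes $\EE_x[u_l(S_1);\tau>1]=\rho\,u_l(x)$. Positivity is Lemma \ref{le:positive}.

Remove the balls $B(m_l,\eta)$ from $K$. On the remaining closed set, the infimum of $I$ is strictly larger than $-\log\rho$. By Cram\'er's upper bound, the event that $S_n/n$ lies in this set has probability $O(\rho^ne^{-cn})$.

On the ball around $m_l$ we change the law of the steps to $\mu_l$. By \eqref{eq:extension}, for bounded continuous $\phi$,
\begin{multline}\label{eq:branch}
\EE_x\Bigl[\phi\Bigl(\frac{S_n-nm_l}{\sqrt n}\Bigr);\ \tau>n,\ \frac{S_n}n\in B(m_l,\eta)\Bigr]\\
=\rho^n\,n^{-\alpha_l}(\log n)^{\beta_l}\bigl(u_l(x)\,\nu_l^{x+ns_0}(\phi)+o(1)\bigr).
\end{multline}
Take $\phi=1$ and add over the branches. Those outside $\cM$ are of smaller order, and \eqref{eq:main} follows. \qed

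\subsection{Proof of Theorem \ref{th:convex}}

By strict convexity there is one minimizer $m$. Since $K\subseteq T$, the vector $\theta$ belongs to the dual cone of $K$. For any other $\theta'$ in the dual cone,
\[
\log L(\theta')\ge\log L(\theta)+m\cdot(\theta'-\theta)\ge\log L(\theta),
\]
because $m\in K$ and $m\cdot\theta=0$.

The set $F$ is a face of the convex cone $T$. At a point of a cell that is open in $F$, the tangent cone of $T$ is $T'$. At any other point of $F$, the tangent cone is contained in $T'$, so its degree is at least $p(T')$, and the cell has larger codimension. Thus the minimum in \eqref{eq:kappa} equals $p(T')+\codim F$, and it is attained only at cells of one dimension. This gives the values of $\alpha$ and $\beta$.

For the orthant, $T=\{z:z_i\ge0,\ i\in\cJ\}$ and $F=\{z\in T:z_i=0,\ i\in\cI\}$. Hence $T'=\{z:z_i\ge0,\ i\in\cI\}$ and $\codim F=|\cI|$. \qed

\subsection{A logarithmic factor}\label{ss:log}

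In $\RR^3$, consider the cone
\[
K=\{x_3\ge|x_1|+|x_2|\}\ \cup\ \{x_3\ge\max(-x_1,0)+4|x_2|\}.
\]
It lies above a Lipschitz graph. For $t>0$, give weight $t^2$ to each of the steps $\pm e_1,\pm e_2$, weight $1/2$ to $e_3$, and weight $2$ to $-e_3$, and normalize. Tilting by $\theta=(0,0,\log2)$ makes the walk centred, with covariance proportional to $\mathrm{diag}(t^2,t^2,1)$. As $\theta\ge0$ on $K$, the only branch is $m=0$. So $T=K$, and $F$ is the half-line $\RR_+e_1$.

The two cells of $F$ are the origin and the open half-line. Along the latter, the tangent cone is the wedge $\{x_3\ge4|x_2|\}$. The two values of $\kappa$ are therefore
\[
p(K)+3\qquad\text{and}\qquad\frac{\pi}{2\arctan(1/(4t))}+2 .
\]
Both are continuous in $t$. For the first one, this is the continuity of a principal Dirichlet eigenvalue under a smooth deformation of the domain.

Since $K$ lies in a half-space, the first value is at least $4$. The second tends to $3$ as $t\to0$. At $t=1$ the second value exceeds $2\pi+2$, while the first is at most $7$. Indeed, $K$ contains the circular cone $\{x_3\ge\sqrt{2/3}\,|x|\}$, and the largest zero of the Legendre polynomial of degree $4$ exceeds $\sqrt{2/3}$; hence $p(K)\le4$.

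The two values thus coincide for some $t\in(0,1)$. For this $t$ we have $\beta=1$, and from every free point
\[
\PP_x(\tau>n)\asymp\rho^n\,n^{-p(K)-3/2}\log n .
\]

\section{Renormalized limit of the conditioned walk}\label{se:yaglom}

Formula \eqref{eq:branch} already contains the law of the endpoint. Under the conditioning, the walk selects a branch in $\cM$, and its fluctuations of order $\sqrt n$ are confined to $F_l$.

\subsection{Proof of Theorem \ref{th:yaglom}}

We may take $\eta$ so small that $l_n=l$ whenever $S_n/n\in B(m_l,\eta)$. Since $x$ is free, the sum in \eqref{eq:main} is positive. Dividing \eqref{eq:branch} by \eqref{eq:main} gives the stated convergence. The measure $\nu_l^\fc$ is carried by $F_l$, by Lemma \ref{le:sum}.

Let $K$ be convex. Every cone $T_w$, $w\in F$, that occurs in the induction of Lemma \ref{le:sum} is then convex. The comparison made in the proof of Theorem \ref{th:convex} shows that case (a) applies to $T_w$, unless the cell of $w$ is open in $F$. By \eqref{eq:near}, the measure $\omega^\fc$ therefore charges only the cells that are open in $F$.

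If $F=W$, then $T'=T$ and $\omega^\fc$ is a Lebesgue measure on $F$, as required. Otherwise, let $w$ belong to a cell that is open in $F$. Then $T_w=T'$, and case (c) shows that $\omega_w$ is a Lebesgue measure on $\spn F$. This measure does not depend on $w$, since it is the limit of the dilates of $\Pi_{T'}$. By \eqref{eq:near}, $\omega^\fc$ has density proportional to $v_T/v_{T'}$ on $F$. Finally, $|z|^2=z\cdot\Sigma^{-1}z$ in the Euclidean structure of the branch. \qed

\end{document}
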